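\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\cA{{\mathcal A}}
\def\cW{{\mathcal W}}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\ga{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Rankin-Selberg integral on the double cover of $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Rankin-Selberg integral for genuine generic cusp forms on the metaplectic double cover of the split group $F_4$, over a number field containing $\sqrt{-1}$. It pairs the cusp form with a minimal theta function and a degenerate Eisenstein series. The integral unfolds to the Whittaker model, which is not unique on this group, and nevertheless represents the degree 26 standard $L$-function. We deduce the meromorphic continuation of this $L$-function and of its twists by Hecke characters.
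\end{abstract}

\maketitle

\section{Introduction}

A genuine automorphic representation of a metaplectic covering group has Satake parameters in a dual group, and hence has partial $L$-functions; see \cite{weissman}. As for linear groups, these Euler products are expected to continue meromorphically to the complex plane. One obstacle to proving this is that Whittaker models on covers are rarely unique, so that a zeta integral built from Whittaker coefficients usually has no Euler product.

The first case was treated by Shimura \cite{shimura}, who integrated a form of half-integral weight against a theta function and an Eisenstein series. His integral was generalized to the double covers of symplectic groups in \cite{gpsr}. Bump--Hoffstein \cite{bh} began the study of higher covers of general linear groups, and Kaplan \cite{kaplan1,kaplan2} gave general constructions for covers of general linear and symplectic groups. Gao \cite{gaoLS} extended the constant term method of Langlands to Brylinski-Deligne covers. That method applies when the group is a Levi subgroup of a larger one.

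None of these results reaches $F_4$, whose root system is not that of a Levi subgroup in any larger simple group. For the linear group there is an integral of Ginzburg--Rallis \cite{gr}, but no global Shimura lift is available to transfer it to a cover. The double cover is of particular interest. It carries a minimal representation \cite{ls,ginzF4}, which the linear group does not, and it supports a theory of modular forms of half-integral weight \cite{lp}. As far as we know, meromorphic continuation has not been established for any nontrivial $L$-function of its generic cusp forms. We prove it for the standard one.

Our integrand is the product of a cusp form, a minimal theta function and an Eisenstein series. Integrals of this shape on linear exceptional groups are due to Ginzburg \cite{ginzE6} and Ginzburg--Hundley \cite{ghTower}. After unfolding, the two auxiliary factors become Whittaker functions for complementary sets of simple roots, so that the local integral is a sum of Whittaker values weighted by characters of Levi subgroups. This device is used on groups of smaller rank by Bump--Friedberg--Ginzburg \cite{bfg}, Ginzburg--Hundley \cite{ghSpin} and Pollack--Shah \cite{ps}. To get an Euler product without uniqueness we follow Piatetski-Shapiro and Rallis \cite{psr} and evaluate the local integral for \emph{every} unramified Whittaker function. This comes down to a new identity for the Chinta-Gunnells action of the Weyl group of $F_4$.

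We now state the results, leaving the definitions to Section \ref{sec:integral}. Throughout, $F$ is a number field containing $\sqrt{-1}$, $\A$ is its ring of adeles, $G$ is the split group of type $F_4$ over $F$, and $\widetilde G(\A)$ is the double cover of $G(\A)$. For a unitary Hecke character $\chi$, put
\[d(s,\chi)=L(s+1,\chi)L(s+2,\chi)L(s+3,\chi)L(2s,\chi^2)L(2s+2,\chi^2)L(3s,\chi^3).\]
A superscript $S$ means that the Euler factors in $S$ are omitted.

\begin{theorem}\label{thm:integral}
Let $\phi$ lie in a genuine cuspidal automorphic representation $\pi$ of $\widetilde G(\A)$, let $\theta$ lie in the minimal representation, and let $E(g,s,\chi)$ be a degenerate Eisenstein series for the maximal parabolic of $G$ that omits the simple root $\al_3$. If the finite set of places $S$ and $\re(s)$ are large enough, then
\[\int_{G(F)\backslash G(\A)}\phi(g)\theta(g)E(g,s,\chi)\,dg=I_S(s)\,\frac{L^S(s,\pi\otimes\chi,\mathrm{Std})}{d^S(s,\chi)},\]
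where $\mathrm{Std}$ is the $26$-dimensional representation of the dual group and $I_S(s)$ is an integral of the Whittaker coefficient of $\phi$ over the places in $S$.
\end{theorem}

Call $\pi$ generic if its Whittaker coefficient does not vanish identically.

\begin{theorem}\label{thm:continuation}
For every genuine generic cuspidal automorphic representation $\pi$ of $\widetilde G(\A)$ and every Hecke character $\chi$, the function $L^S(s,\pi\otimes\chi,\mathrm{Std})$ has a meromorphic continuation to $\C$.
\end{theorem}

The hypothesis on $F$ is the usual one in the metaplectic Casselman-Shalika formula, and we have not removed it. We make no claim about the location of the poles.

\section{Rankin-Selberg integral for the double cover of $F_4$}\label{sec:integral}

\subsection{Notation}
Fix a pinning of $G$ with Borel subgroup $B=TN$, and a standard maximal compact subgroup $K=\prod K_v$. In $\R^4$, with basis $\eps_1,\dots,\eps_4$, the simple roots are
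\[\al_1=\eps_2-\eps_3,\quad \al_2=\eps_3-\eps_4,\quad \al_3=\eps_4,\quad \al_4=\tfrac12(1,-1,-1,-1),\]
and the fundamental weights are $\omega_1=(1,1,0,0)$, $\omega_2=(2,1,1,0)$, $\omega_3=\frac12(3,1,1,1)$, $\omega_4=(1,0,0,0)$. The coroot lattice $Y$ consists of the vectors in $\Z^4$ with even sum, and the half sum of the positive coroots is $\rho=(8,3,2,1)$. Write $U_\delta$ for the root group of $\delta$ and $s_i\in G(F)$ for the Tits representative of the $i$th simple reflection. If a Weyl element takes one simple root to another, its Tits representative matches the pinnings of the two root groups.

For $J\subseteq\{1,2,3,4\}$, let $L_JN_J$ be the standard parabolic whose Levi subgroup has simple roots $\al_j$, $j\in J$, and let $\cW_J$ be the Weyl group of $L_J$. We write $L_{13}$ for $L_{\{1,3\}}$, and so on. A root orthogonal to these $\al_j$ is a character of $L_J$, and $L_J^{\Sigma}$ denotes the common kernel of a set $\Sigma$ of such roots. Put $[H]=H(F)\backslash H(\A)$. Fix a nontrivial character $\psi$ of $F\backslash\A$, and let $\psi_i$ be the character of $[N]$ given by $\psi$ on $U_{\al_i}$ and trivial on the other root groups.

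The cover $\widetilde G(\A)$ is Matsumoto's. It splits canonically over $G(F)$ and over unipotent subgroups, and we regard these as subgroups of it. The product of two genuine functions is a function on $G(\A)$.

\subsection{Dual group and $L$-function}
Let $Y_2\subset Y$ be the lattice spanned by $2\al_1^\vee,2\al_2^\vee,\al_3^\vee,\al_4^\vee$. It has index $4$, and consists of the $\lambda$ for which $\langle\al_1,\lambda\rangle$ and $\langle\al_2,\lambda\rangle$ are even. These four generators are the simple roots of the dual group of $\widetilde G$, which is $F_4(\C)$. Its short roots form the set
\[\Psi=\{\pm2\eps_i\}\cup\{(\pm1,\pm1,\pm1,\pm1)\}.\]
The weights of $\mathrm{Std}$ are the $24$ elements of $\Psi$ together with $0$ taken twice.

Let $v$ be a finite place with uniformizer $\varpi$ and odd residue cardinality $q$. Then $q\equiv1\pmod4$, so $\lambda\mapsto\lambda(\varpi)$ lifts to a homomorphism $\lambda\mapsto\varpi^\lambda$ from $Y$ to the cover, sending $\al^\vee$ to Steinberg's element $h_\al(\varpi)$. The cover splits over $K_v$, and the Satake isomorphism identifies the genuine spherical Hecke algebra with the Weyl invariants in $\C[Y_2]$. An unramified $\pi_v$ thus has a parameter $\sigma_v:Y_2\to\C^\times$, and for $\chi_v$ unramified
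\[L(s,\pi_v\otimes\chi_v,\mathrm{Std})=(1-X)^{-2}\prod_{\beta\in\Psi}(1-\sigma_v(\beta)X)^{-1},\qquad X=\chi_v(\varpi)q^{-s}.\]

\subsection{The theta representation}
The residues of the Borel Eisenstein series on $\widetilde G(\A)$ at the exceptional character give an irreducible genuine automorphic representation $\Theta=\otimes\Theta_v$. For almost all $v$ it has the following properties.
\begin{itemize}
\item[($\Theta1$)] $\Theta_v$ is unramified. Its normalized Jacquet module along $N$ is irreducible, and $\varpi^\lambda$ acts on it by $q$ for each of $\lambda=2\al_1^\vee,2\al_2^\vee,\al_3^\vee,\al_4^\vee$. This is the periodicity theorem of \cite{kp}; see \cite{gaoTheta} for general covers.
\item[($\Theta2$)] $\Theta_v$ is minimal: its wave front set is the closure of the minimal nilpotent orbit \cite{ginzF4,kow}.
\end{itemize}
By the theorem of M\oe glin and Waldspurger \cite{mw}, extended to covers in \cite{patel}, property ($\Theta2$) has two consequences. The degenerate Whittaker models of $\Theta_v$ attached to nonzero nonminimal orbits vanish, and those attached to the minimal orbit all have the same finite positive dimension.

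Put $a=s_4s_3$ and $b=s_1s_2$, and define
\[V_a=U_{\al_3}U_{\al_3+\al_4},\quad V_a'=U_{\al_4}U_{\al_3+\al_4},\quad V_b=U_{\al_2}U_{\al_1+\al_2},\quad V_b'=U_{\al_1}U_{\al_1+\al_2}.\]
For $\theta\in\Theta$, set $\theta_0(g)=\int_{[N]}\theta(ng)\psi_2(n)\,dn$ and
\begin{equation}\label{eqn:thetas}
\theta_1(g)=\sum_{\xi\in U_{\al_3}(F)}\theta_0(s_3\xi g),\quad
\theta_2(g)=\sum_{\xi\in V_b(F)}\theta_1(b\xi g),\quad
\theta_3(g)=\sum_{\xi\in V_a(F)}\theta_2(a\xi g).
\end{equation}
Let $w_0=1$, $w_1=s_3$, $w_2=s_3b$, $w_3=s_3ba$, and $\ga_i=w_i^{-1}\al_2$. Thus
\[\ga_0=\eps_3-\eps_4,\quad\ga_1=\eps_3+\eps_4,\quad\ga_2=\eps_2+\eps_3,\quad\ga_3=\eps_1+\eps_4.\]
Let $C_i$ be generated by $U_{\ga_i}$ and the $U_\delta$ with $\delta>\ga_i$ and $\langle\delta,\ga_i^\vee\rangle=1$. It is contained in $D_i$, where
\[D_0=N,\quad D_1=U_{\ga_1}N_{23},\quad D_2=U_{\ga_2}N_{123},\quad D_3=C_3=U_{\eps_1+\eps_2}U_{\eps_1+\eps_3}U_{\eps_1+\eps_4}.\]
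Let $\psi_{\ga_i}$ be the character of $[D_i]$ that is the transport of $\psi_2$ on $U_{\ga_i}$ and is trivial on the other root groups.

\begin{lemma}\label{lem:theta}
For every $F$-subgroup $D$ with $C_i\subseteq D\subseteq D_i$,
\[\theta_i(g)=\int_{[D]}\theta(ng)\psi_{\ga_i}(n)\,dn.\]
In particular $\theta_0(s_4g)=\theta_0(g)$. The map $\theta\mapsto\theta_0$ is nonzero.
\end{lemma}

\begin{proof}
For a long root $\ga$, the $U_\delta$ with $\langle\delta,\ga^\vee\rangle\ge1$ generate a Heisenberg group with center $U_\ga$, in which $\delta$ is paired with $\ga-\delta$. If $\ga=\al_2$, exactly one root of each pair is positive, so $C_0$ is a maximal abelian subgroup. Hence the $(C_0,\psi_2^{-1})$-functionals and the $(N,\psi_2^{-1})$-functionals on $\Theta_v$ are both degenerate Whittaker models for the minimal orbit. At a place where ($\Theta2$) holds they have the same dimension, so they coincide.

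Now pass from $C_0$ to $N$ through a chain of subgroups, each normal of codimension one in the next, and Fourier expand at each step. A term whose character is not the restriction of $\psi_2$ gives a functional of the first kind that is not of the second kind, so it vanishes. This proves the case $i=0$. Taking $D=N_4$ gives the invariance under $s_4$.

For $i>0$, the function $\theta_i(g)$ is the sum of $\theta_0(w_i\xi g)$ over the rational points $\xi$ of the group generated by the inversions of $w_i$. For $i=1,2,3$ these inversions are
\[\{\eps_4\},\quad\{\eps_3-\eps_4,\ \eps_2-\eps_4,\ \eps_3\},\quad
\{\eps_4,\ \tfrac12(1,-1,-1,1),\ \eps_3+\eps_4,\ \eps_2+\eps_4,\ \tfrac12(1,-1,1,1)\}.\]
Each inversion $\delta$ has $\langle\delta,\ga_i^\vee\rangle=1$ and $\ga_i-\delta>0$. So $w_i^{-1}C_0w_i$ is the product of $C_i$ and the corresponding groups $U_{\ga_i-\delta}$, and our sum is the Fourier expansion of $\int_{[C_i]}\theta(ng)\psi_{\ga_i}(n)\,dn$ along those groups. By (\ref{eqn:thetas}), $\theta_1$ is left invariant under $N_{23}(\A)$ and $\theta_2$ under $N_{123}(\A)$. We may therefore enlarge $C_i$ to $D$.

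If $\theta_0$ were always zero, so would be $\theta_3$. Then every $\theta$ would be left invariant under $D_3(\A)$ and its $G(F)$-conjugates, which is impossible for a genuine function.
\end{proof}

\subsection{Global construction}
Let $Q=L_{124}N_{124}$. The derived group of its Levi subgroup is $\SL_3\times\SL_2$, and $\delta_Q=|\omega_3|^7$. Let $f=f_s$ be a standard section on the linear group $G(\A)$ with
\[f(pg)=\chi(\omega_3(p))|\omega_3(p)|^{s+3}f(g),\qquad p\in Q(\A),\]
and put $E(g,s,\chi)=\sum_{\ga\in Q(F)\backslash G(F)}f(\ga g)$. The global integral is
\[I(\phi,\theta,f)=\int_{[G]}\phi(g)\theta(g)E(g,s,\chi)\,dg.\]
It is meromorphic in $s$ because $\phi$ decays rapidly. To unfold it we need the expansion of $\theta$ along the unipotent radical of $Q$. Put $R'=L_2^{\ga_1}N_2$ and $R_1=L_{14}^{\ga_3}N_{14}$.

\begin{lemma}\label{lem:expansion}
We have
\[\theta(g)=\int_{[N_{124}]}\theta(ng)\,dn+\sum_{\ga\in R'(F)\backslash Q(F)}\theta_1(\ga g)+\sum_{\ga\in R_1(F)\backslash Q(F)}\theta_3(\ga g).\]
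\end{lemma}

\begin{proof}
For a short root $\delta$, there are three pairs of long roots $\mu,\mu'$ with $\mu+\mu'=2\delta$. These seven roots span an abelian group $Z_\delta$, whose characters carry a nondegenerate invariant quadratic form $c\,\eta_\delta^2+\sum c_\mu\eta_\mu\eta_{\mu'}$. An anisotropic character belongs to the nonminimal orbit $\widetilde A_1$. By ($\Theta2$), only isotropic characters of $[Z_\delta]$ occur in $\theta$.

Grade the roots by the coefficient of $\al_3$, and let $U^j$ be generated by the root groups of degree at least $j$. Then $U^1=N_{124}$ and $U^4=D_3$, and long roots have even degree. Expand $\theta$ along $U^4$, expand the constant term along $U^3/U^4$, and continue. The nontrivial characters of $[U^4]$ form one $Q(F)$-orbit, and $\psi_{\ga_3}$ has stabilizer $R_1$. This gives the last sum.

Let $\eta$ be a character of $[U^j/U^{j+1}]$ with $j=1$ or $3$, and suppose that $\eta_\delta\ne0$. Then $\delta$ is short, and each pair $\mu,\mu'$ has a member of degree greater than $j$. So every character of $Z_\delta$ that agrees with $\eta$ on $Z_\delta\cap U^j$ is anisotropic, and $\eta$ does not occur.

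Finally, a character $\eta$ of $[U^2/U^3]$ is a linear map $F^3\to\Sym^2F^2$. For $\delta$ short of degree $2$, two of the pairs have degrees $(4,0)$, and the third spans a copy of $\Sym^2F^2$ together with $\delta$. Applying this to all $\SL_3(F)$-conjugates of $\eta$, we see that the image of $\eta$ is totally isotropic if $\eta$ occurs. So $\eta$ has rank at most one. The nonzero such $\eta$ form the orbit of $\psi_{\ga_1}$, whose stabilizer is $R'$. Since $C_1\subseteq U^2\subseteq D_1$, the corresponding coefficient is $\theta_1$.
\end{proof}

For $\re(s)$ large, define
\begin{gather*}
f_1(g)=\int_{V_a'(\A)}f(a^{-1}ng)\psi_4(n)\,dn,\qquad f_2(g)=\int_{V_b'(\A)}f_1(b^{-1}ng)\psi_1(n)\,dn,\\
f_3(g)=\int_{V_a'(\A)}f_2(a^{-1}ng)\psi_4(n)\,dn.
\end{gather*}
We have the reduced expression $(aba)^{-1}=s_3s_2\cdot s_1s_4s_3s_4$, in which the second factor is the long element of $\cW_{134}$. So $f_3$ is obtained from $f$ by applying the intertwining operator for $s_3s_2$ and then the Jacquet integral of $L_{134}$.

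\begin{proposition}\label{prop:unfolding}
Let $W_\phi(g)=\int_{[N]}\phi(ng)(\psi_1\psi_2\psi_3\psi_4)^{-1}(n)\,dn$. For $\re(s)$ large,
\begin{equation}\label{eqn:unfolded}
I(\phi,\theta,f)=\int_{N(\A)\backslash G(\A)}W_\phi(g)\theta_0(g)f_3(g)\,dg,
\end{equation}
and the right-hand side converges absolutely.
\end{proposition}

\begin{proof}
Convergence is treated in Lemma \ref{lem:convergence} below. We first show that $I(\phi,\theta,f)$ equals $\int_{R_j(F)\backslash G(\A)}\phi\,\vartheta_jh_j\,dg$ for each row of the following table.
\[\begin{array}{c|l|c|l}
j&R_j&\vartheta_j&h_j(g)\\ \hline
0&Q&\theta&f(g)\\
1&L_{14}^{\ga_3}N_{14}&\theta_3&f(g)\\
2&L_{13}^{\ga_2}N_{134}&\theta_2&f(a^{-1}g)\\
3&L_{1}^{\ga_2,\al_4}N_{1}&\theta_2&f_1(g)\\
4&L_{2}^{\ga_1,\al_4}N_{12}&\theta_1&f_1(b^{-1}g)\\
5&T^{\ga_1,\al_1,\al_4}N&\theta_1&f_2(g)\\
6&T^{\al_1,\al_2,\al_3+\al_4}N_3&\theta_0&f_2(s_3^{-1}g)
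\end{array}\]
In each row, $\vartheta_j$ is left $R_j(F)$-invariant by Lemma \ref{lem:theta}, and $h_j$ transforms under $R_j(\A)$ by a character trivial on $R_j(F)$.

Unfolding the Eisenstein series gives row $0$. Insert Lemma \ref{lem:expansion}. The first term contributes zero by cuspidality. So does the second, because $R'$ contains $N_{123}$ and both $\theta_1$ and $f$ are invariant under $N_{123}(\A)$. The third term gives row $1$.

To pass from row $1$ to row $2$, write $N_{14}=V_a\ltimes N_{134}$, collapse the sum in (\ref{eqn:thetas}) with the quotient by $V_a(F)$, and replace $g$ by $a^{-1}g$. The passages from $3$ to $4$ and from $5$ to $6$ are the same, with $N_1=V_b\ltimes N_{12}$ and $N=U_{\al_3}\ltimes N_3$.

In row $2$, integrate $\phi\theta_2$ over $[N_{134}]$ and expand the result along $N_{13}/N_{134}\cong V_a'$. The constant term vanishes, because $N_{13}\supset N_{123}$ and $\theta_2$ is invariant under $N_{123}(\A)$. The group $L_{13}^{\ga_2}(F)$ is transitive on the other characters, and $\psi_4$ has stabilizer $L_1^{\ga_2,\al_4}U_{\al_3}$. Collapsing the sum and integrating $h_2$ over $V_a'(\A)$ gives row $3$.

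Likewise, in row $4$, integrate $\phi\theta_1\psi_4^{-1}$ over $[N_{12}]$ and expand along $N_2/N_{12}\cong V_b'$. The constant term vanishes by cuspidality along $N_{234}$. The other characters form one orbit, and $\psi_1$ has stabilizer $T^{\ga_1,\al_1,\al_4}U_{\al_2}$. This gives row $5$.

In row $6$, integrate over $[N_{34}]$. The group $L_4^{\al_1,\al_2}$ acts on $V_a$ as the full group $\GL_2$. Expanding along $V_a$ and then along $U_{\al_4}$, and using cuspidality along $N_{124}$ and $N_{123}$, we get
\[\int_{[N_{34}]}\phi(ng)(\psi_1\psi_2)^{-1}(n)\,dn=\sum_{\ga\in U_{\al_4}(F)\backslash\GL_2(F)}W_\phi(\ga g).\]
Use the ordered basis $(\al_3+\al_4,\al_3)$ of $V_a$. The integral over $[U_{\al_3+\al_4}]$ keeps those $\ga$ whose lower left entry is that of $s_4$. The rest of $R_6(F)$ is the group of matrices $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$, which acts simply transitively on these cosets. Hence
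\[I(\phi,\theta,f)=\int_{U_{\al_3+\al_4}(\A)N_{34}(\A)\backslash G(\A)}W_\phi(s_4g)\theta_0(g)f_2(s_3^{-1}g)\,dg.\]
Replace $g$ by $s_4^{-1}g$, use the $s_4$-invariance of $\theta_0$, and integrate over $V_a'(\A)$ to obtain (\ref{eqn:unfolded}).
\end{proof}

\begin{lemma}\label{lem:convergence}
For $\re(s)$ large, the integrals in the preceding proof converge absolutely, and the interchanges of sums and integrals are valid.
\end{lemma}

\begin{proof}
For an idele $x$ put $\|x\|=\prod_v\max(1,|x|_v)$, and let $\|t\|$ be a height on $T(\A)$. In rows $2$ and $4$, first integrate $|h_j|$ over $V_a'(\A)$ and $V_b'(\A)$ respectively; these are dominated by convergent intertwining integrals. In rows $1$ to $5$, for the term involving $R'$, and for (\ref{eqn:unfolded}), we then have to integrate over $L_J^\Sigma(F)N_J(F)\backslash G(\A)$ a function whose value at $ntk$ is
\begin{equation}\label{eqn:majorant}
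\ll_M|\Lambda(t)|^{\re(s)}\|t\|^C\prod_{\beta\in\Sigma}\|\beta(t)\|^{-M}\prod_{i}(1+|\omega_i(t)|)^{-M}
\end{equation}
for every $M$. Here $n$ lies in a compact set, $C$ is independent of $s$ and $M$, and $\Lambda$ is a Weyl conjugate of $\omega_3$. The last factor comes from the rapid decay of $\phi$. The one before it comes from the fact that, for each $\beta\in\Sigma$, a factor of uniform moderate growth transforms under $U_\beta(\A)$ by a nontrivial character.

The sum of the absolute values of the terms in one of the Fourier series (\ref{eqn:thetas}), or in the expansions along $V_a'$ and $V_b'$, is bounded by finitely many derivatives at the cost of increasing $C$. So (\ref{eqn:majorant}) also covers these interchanges, and row $6$. The last expansion is dominated by (\ref{eqn:unfolded}) with absolute values inside the integrals defining $f_3$, which again satisfies (\ref{eqn:majorant}). The data are as follows.
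\[\begin{array}{c|c|l|l}
&J&\Sigma&\Lambda\\ \hline
R'&2&\ga_1&\tfrac12(\ga_1+\omega_1)+\omega_4\\
R_1&14&\ga_3&\tfrac12(\ga_3+\omega_2)\\
R_2&13&\ga_2&\ga_2+\omega_4\\
R_3&1&\ga_2,\al_4&\ga_2+\tfrac12(\al_4+\omega_3)\\
R_4&2&\ga_1,\al_4&\tfrac32\ga_1+\al_4+\tfrac12\omega_1\\
R_5&\emptyset&\ga_1,\al_1,\al_4&\tfrac32\ga_1+\al_4+\tfrac14(\al_1+\omega_2)\\
(\ref{eqn:unfolded})&\emptyset&\al_1,\al_2,\al_3,\al_4&\al_1+3\al_2+3\al_3+\al_4
\end{array}\]
In every case $\Lambda$ is a positive combination of a basis of $\{\al_j:j\in J\}^\perp$ drawn from $\Sigma$ and the $\omega_i$.

By reduction theory we may take $t\in T^\Sigma(F)\backslash T(\A)$ with $|\al_j(t)|\gg1$ for $j\in J$. Summing over $T^\Sigma(F)\backslash T(F)$ leaves an integral over $H=\log|t|\in\R^4$. It converges for $\re(s)$ and then $M$ large, provided that $\Lambda(H)<0$ for every nonzero $H$ in the cone
\[\beta(H)\le0\ \ (\beta\in\Sigma),\qquad\omega_i(H)\le0\ \ (1\le i\le4),\qquad\al_j(H)\ge0\ \ (j\in J).\]
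On this cone $\Lambda(H)\le0$. Equality puts $H$ in the span of the $\al_j^\vee$, $j\in J$, where the last two sets of inequalities force $H=0$.
\end{proof}

\subsection{Unramified computation}
Let $v$ be a finite place of odd resid(ue) characteristic at which $\pi$, $\chi$ and $\psi$ are unramified and ($\Theta1$) holds. Let $u$ be $q^{-1}$ times the quadratic Gauss sum of the residue field formed with $\psi_v$ and $\varpi$. Thus $u^2=q^{-1}$, and $u$ is unchanged when $\psi$ is inverted.

We recall the metaplectic Casselman-Shalika formula. Write $x^\lambda$ for the monomials of $\C[Y]$. With $z=x^{\al_i^\vee}$ and $m=\langle\al_i,\lambda+\rho\rangle$, put
\begin{equation}\label{eqn:cg}
r_ix^\lambda=z^{-m}x^\lambda\cdot\begin{cases}\dfrac{1-uz}{z-u}&\text{if $i\le2$ and $m$ is odd,}\\[2mm] 1&\text{otherwise.}\end{cases}
\end{equation}
Extend $r_i$ to $\C(Y)$ by $r_i(h\varphi)=s_i(h)r_i(\varphi)$ for $h\in\C(Y_2)$. Chinta and Gunnells \cite{cg} show that this gives an action $w\mapsto r_w$ of the Weyl group. Put $\cA_J=\sum_{w\in\cW_J}\sgn(w)r_w$ and $\cA=\cA_{1234}$. We write $\varphi\equiv_J\varphi'$ if $\cA_J\varphi=\cA_J\varphi'$; this implies the same relation for any larger $J$. The operator $\cA_J$ commutes with multiplication by $\cW_J$-invariant monomials and by $\cW_J$-invariant elements of $\C(Y_2)$.

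From (\ref{eqn:cg}) we read off
\begin{equation}\label{eqn:straighten}
x^\lambda\equiv_i0\quad\text{if }m=0,\qquad\qquad x^\lambda\equiv_iux^{\lambda+\al_i^\vee}\quad\text{if }m=-1\text{ and }i\le2.
\end{equation}
More generally, if $m<0$ then $x^\lambda$ is equivalent to a $\Z[u]$-combination of the $x^{\lambda+j\al_i^\vee}$ with $0<j\le-m$. Iterating this, we obtain the following straightening rule.
\begin{equation}\label{eqn:norm}
\text{$\cA x^\lambda$ is a $\Z[u]$-combination of the $\cA x^\mu$ with $\mu$ dominant and $|\mu+\rho|\le|\lambda+\rho|$.}
\end{equation}
The $\cA x^\mu$ with $\mu$ dominant are linearly independent, since $\cA x^\mu$ has leading term $x^\mu$ when expanded in the $x^{-\al_i^\vee}$. So they form a basis of $\cA\C[Y]$, and similarly for $\cA_J$.

The formula of McNamara \cite{mcn} and Patnaik--Pusk\'as \cite{pp} says that, for $x:Y\to\C^\times$ in general position, there is an unramified Whittaker function on the cover of $L_J(F_v)$ with Satake parameter $x|_{Y_2}$ whose value at $\varpi^\mu$, for $\mu$ dominant for $L_J$, is $\delta_{B\cap L_J}^{1/2}(\varpi^\mu)(\cA_Jx^\mu)(x)$. It follows that a Hecke operator $h$ acts on normalized Whittaker values through the matrix of multiplication by $h$ in the above basis. We will use this in the following form.
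\begin{itemize}
\item[(CS)] Let $W$ be \emph{any} unramified Whittaker function on the cover of $L_J(F_v)$ with Satake parameter $\sigma$. Then $x^\mu\mapsto(\delta_{B\cap L_J}^{-1/2}W)(\varpi^\mu)$, for $\mu$ dominant for $L_J$, extends to a linear form $\ell$ on $\C[Y]$ that respects $\equiv_J$ and satisfies $\ell(h\varphi)=h(\sigma)\ell(\varphi)$ for $h\in\C[Y_2]^{\cW_J}$.
\end{itemize}

\begin{lemma}\label{lem:thetaLocal}
Let $\theta_{0,v}(g)$ be the value of an $(N,\psi_2^{-1})$-functional on the $g$-translate of the spherical vector of $\Theta_v$. Then
\[\theta_{0,v}(\varpi^\lambda)=u^{\langle\omega_1+\omega_2,\lambda\rangle}\theta_{0,v}(1)\]
if $\langle\al_2,\lambda\rangle$ is even and nonnegative, and $\theta_{0,v}(\varpi^\lambda)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $\sigma$ be the character of $Y$ that sends $\al_1^\vee,\al_2^\vee$ to $u^{-1}$ and $\al_3^\vee,\al_4^\vee$ to $q$. By ($\Theta1$), the function $\theta_{0,v}$, suitably normalized, is an unramified Whittaker function for $L_2$ with parameter $\sigma|_{Y_2}$. Let $\ell$ be the form given by (CS), so that $\ell(x^\lambda)=(\delta_B^{-1/2}\theta_{0,v})(\varpi^\lambda)$ when $\langle\al_2,\lambda\rangle\ge0$.

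Fix $\nu\in Y_2$. For $\langle\al_2,\lambda\rangle$ large, $\ell(x^\lambda)$ is computed in the Jacquet module along $N$, and so $\ell(x^{\lambda+\nu})=\sigma(\nu)\ell(x^\lambda)$. The Hecke operator $x^\nu+x^{s_2\nu}$ gives a recursion that extends this equation to all $\lambda$. Now the first relation of (\ref{eqn:straighten}) shows that $\ell(x^\lambda)=0$ when $\langle\al_2,\lambda\rangle$ is odd. The second shows that $\ell(x^\lambda)=\sigma(\lambda)\ell(1)$ on $Y_2+\Z\al_2^\vee$, which is the set where $\langle\al_2,\lambda\rangle$ is even. Multiplying by $\delta_B^{1/2}$ gives the formula.
\end{proof}

We normalize $\theta_{0,v}(1)=1$, and let $f_{3,v}$ be formed from the section $f_v$ that equals $1$ on $K_v$.

\begin{theorem}\label{thm:unramified}
For every unramified Whittaker function $W$ with Satake parameter $\sigma_v$, and $\re(s)$ large,
\[\int_{N(F_v)\backslash G(F_v)}W(g)\theta_{0,v}(g)f_{3,v}(g)\,dg=\frac{L(s,\pi_v\otimes\chi_v,\mathrm{Std})}{d_v(s,\chi)}\,W(1).\]
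\end{theorem}

\begin{proof}
Absorb $\chi_v$ into $s$, so that $X=q^{-s}$, and write $\zeta(s)=(1-q^{-s})^{-1}$. We record an unramified character by its pairings with the simple coroots. The section $f_v$ lies in the normalized principal series with character $(-1,-1,s+2,-1)$. The intertwining operator for $s_3s_2$ takes it to $\zeta(s+1)/\zeta(s+3)$ times the spherical vector with character
\[\nu=(s,\,-s-1,\,s,\,s+1).\]
By the Casselman-Shalika formula \cite{cs} for the linear group $L_{134}$, we have, for $\lambda$ dominant,
\[f_{3,v}(\varpi^\lambda)=\frac{\zeta(s+1)}{\zeta(s+3)}\cdot\frac{\delta_B^{1/2}(\varpi^\lambda)\,\mathrm{ch}_\lambda(\nu)}{\zeta(s+1)^2\zeta(s+2)\zeta(2s+2)},\]
where $\mathrm{ch}_\lambda$ is the character of highest weight $\lambda$ of the dual group of $L_{134}$.

Put
\[y=x^{(1,1,0,0)},\quad x_1=x^{(2,0,0,0)},\quad x_2=x^{(1,1,1,1)},\quad x_3=x^{(1,1,1,-1)}.\]
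The dominant $\lambda$ with $\langle\al_2,\lambda\rangle$ even are given by $x^\lambda=y^nx_1^{\kappa_1}x_2^{\kappa_2}x_3^{\kappa_3}$, with $n\ge0$ and $\kappa_1\ge\kappa_2\ge\kappa_3\ge0$. For these, in terms of Schur polynomials $S_\kappa$,
\[\mathrm{ch}_\lambda(\nu)=S_{(n)}(q^2X,q^2X^2)\,S_\kappa(q^3X,q^3X^2,q^2X^3),\qquad\theta_{0,v}(\varpi^\lambda)=u^{5n+6|\kappa|}.\]
Set $(c_1,c_2,c_3)=(X,X^2,u^2X^3)$, and let $\ell$ be attached to $W$ by (CS). By the Iwasawa decomposition, the integral multiplied by $\zeta(s+1)\zeta(s+2)\zeta(s+3)\zeta(2s+2)$ is
\[\sum_{n,\kappa}S_{(n)}(uc_1,uc_2)\,S_\kappa(c_1,c_2,c_3)\,\ell(y^nx_1^{\kappa_1}x_2^{\kappa_2}x_3^{\kappa_3}).\]
The group $\cW_{34}$ permutes the $x_k$ and fixes $y$, and $x_1^{\kappa_1}x_2^{\kappa_2}x_3^{\kappa_3}\equiv_{34}S_\kappa(x_1,x_2,x_3)$. By the Cauchy identity, the sum is the result of applying $\ell$ to the coefficients of the power series in $X$
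\begin{equation}\label{eqn:Phi}
\Phi=\frac{1}{(1-uc_1y)(1-uc_2y)}\prod_{i,k=1}^3\frac1{1-c_ix_k}.
\end{equation}
By Lemma \ref{lem:identity} below, this is $(1-X^2)(1-X^3)L(s,\pi_v,\mathrm{Std})W(1)$, as required.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $\Delta=\prod_{\beta\in\Psi}(1-Xx^\beta)$. Then $\Delta\cdot\cA\Phi=(1+X)(1+X+X^2)\,\cA1$.
\end{lemma}

\begin{proof}
We treat $u$ as a variable. The plan is to show that $P=\Delta\cdot\cA\Phi=\cA(\Delta\Phi)$ has no poles in $X$, and then to compute it at $X=0$ and $X=\infty$. Note that $(r_w\varphi)(x)$ is a combination, with coefficients independent of $\varphi$ and $X$, of the values of $\varphi$ at the twists of $w^{-1}x$ by the characters of $Y/Y_2$. So a pole of $\varphi$ along $cx^\beta=1$, with $\beta\in Y_2$, can only produce a pole of $r_w\varphi$ along $cx^{w\beta}=1$.

\smallskip\noindent{\bf Step 1} (two Cauchy identities).
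By Cauchy's determinant formula, for any ordering $(j,k,l)$ of $(1,2,3)$,
\begin{equation}\label{eqn:cauchyA}
\Phi\equiv_{34}\frac{x_1^{-2}x_2^{-1}}{(1-c_jx_1)(1-c_kx_2)(1-c_lx_3)(1-uc_1y)(1-uc_2y)}
\end{equation}
up to a factor depending only on the $c_i$. There is a similar formula for $\equiv_3$ with the two variables $x_2,x_3$.

Next let $n=1,2,3$, and correspondingly $J=\{2\},\{2,3\},\{2,3,4\}$. Write $x_k=yz_k$ for $4-n\le k\le3$. The group $\cW_J$ fixes $y$ and acts on these $z_k$ by signed permutations. We claim that, for constants $d_1,\dots,d_n$,
\begin{equation}\label{eqn:cauchyC}
\prod_{i,k}\frac1{1-d_ix_k}\equiv_J\frac{\prod_{i<i'}(1-d_id_{i'}y^2)\prod_i(1-ud_iy)}{\prod_{i,k}(1-d_iyz_k)(1-d_iyz_k^{-1})}.
\end{equation}
This is the Cauchy identity for the double cover of $\mathrm{Sp}_{2n}$ (compare \cite{bfh}); here is a proof. On functions of $y$ and the $z_k$ we have $r_w\varphi=w(\varphi\Omega)/\Omega$, with $\Omega=z^{(n,\dots,1)}\prod_k(1-u/z_k)$. Put $e_0=u$ and $e_i=d_iy$. The alternating sum over $\cW_J$ of $z^{(n,\dots,1)}\prod_{i=0}^n\prod_k(1-e_i/z_k)$ has all its exponents in $[-n,n]$. It is therefore a multiple of the alternating sum of $z^{(n,\dots,1)}$. Setting the $z_k$ equal to $e_1^{-1},\dots,e_n^{-1}$ shows that the multiple is $\prod_{0\le i<i'\le n}(1-e_ie_{i'})$. Dividing by the denominator on the right of (\ref{eqn:cauchyC}), which is invariant, proves the claim.

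Let $\Psi^+$ consist of the six $\beta\in\Psi$ with $\beta_1+\beta_2>0$, and let $\Psi^-$ consist of the other eighteen. The case $n=3$ gives
\begin{equation}\label{eqn:C3}
\Delta\Phi\equiv_{234}\frac{(1-u^3X^3y)(1-X^3y^2)(1-u^2X^4y^2)(1-u^2X^5y^2)\prod_{\beta\in\Psi^-}(1-Xx^\beta)}{\prod_{\beta\in\Psi^+}(1-c_2x^\beta)(1-c_3x^\beta)}.
\end{equation}
Thus $P=O(X^3)$ as $X\to\infty$, and its only possible poles in $X$ are at $c_jx^\beta=1$, with $j\in\{2,3\}$ and $\beta\in\Psi$.

\smallskip\noindent{\bf Step 2} (a double residue).
Suppose that $l\in\{1,2\}$. We show that $\cA_{12}$ kills
\[\Phi''=\frac1{(1-c_lx_3)(1-uc_1y)(1-uc_2y)}\]
on the locus $c_jx_1=c_kx_2=1$. This makes sense because $x_1$ and $x_2$ are $\cW_{12}$-invariant. Put $t_i=uc_{3-l}\,x^{\eps_1+\eps_{i+1}}$ for $i=1,2,3$. Since $c_3=u^2c_1c_2$, we have $c_lyz_3=t_3^{-2}$ and $c_lyz_3^{-1}=t_2^{-2}$ on the locus. By (\ref{eqn:cauchyC}) with $n=1$,
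\[\Phi''\equiv_2\frac1{(1-t_1)(1-t_2^{-2})(1-t_3^{-2})}=-\frac{t_1^{-1}+t_1^{-2}}{\prod_{i=1}^3(1-t_i^{-2})}.\]
The last denominator commutes with $\cA_{12}$. By (\ref{eqn:straighten}), $t_1^{-1}\equiv_10$ and $t_1^{-2}\equiv_1ut_1^{-1}t_2^{-1}\equiv_20$.

\smallskip\noindent{\bf Step 3} ($P$ has no poles).
Fix $j\in\{2,3\}$. The stabilizer of $x_1$ is $\cW_{123}$. By (\ref{eqn:cauchyA}), the poles at $c_jx^\beta=1$ are absent if $\cA_{123}$ kills
\[\Phi'=\frac1{(1-uc_1y)(1-uc_2y)}\prod_{i\ne j}\frac1{(1-c_ix_2)(1-c_ix_3)}\]
on the hypersurface $c_jx_1=1$. By (\ref{eqn:cauchyC}) with $n=2$,
\[\Phi'\equiv_{23}\frac{M_j}{\prod_{i\ne j}\prod_{\beta=(1,1,\pm1,\pm1)}(1-c_ix^\beta)},\qquad
\begin{aligned}M_2&=(1+uX^2y)(1-u^3X^3y),\\ M_3&=1-X^3y^2.\end{aligned}\]
Let $\tau\in\C^\times$ act by $X\mapsto\tau^2X$ and $x^\lambda\mapsto\tau^{-j\lambda_1}x^\lambda$, where $\lambda_1$ is the first coordinate of $\lambda$. This action preserves the hypersurface and commutes with $\cA_{123}$. Consider $\cA_{123}\Phi'$ as a rational function of $\tau$ along a general orbit.

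If $j=2$, the factors involving $c_1$ are constant along the orbit. The function is regular at $0$, vanishes at $\infty$, and can have poles only where $c_3x^\beta=1$ for some $\beta=(1,\pm1,\pm1,\pm1)$. If $j=3$, it vanishes at $0$ and $\infty$, and can have poles only where $c_1x^\beta=1$ or $c_2x^\beta=1$ for such a $\beta$.

In each case the possible pole is at $c_kx^\beta=1$, where the remaining index $l$ is $1$ or $2$. Use the two-variable form of (\ref{eqn:cauchyA}) to attach $c_k$ to $x_2$ alone. The stabilizer of $x_2$ in $\cW_{123}$ is $\cW_{12}$, so the residue vanishes by Step 2. Hence $\cA_{123}\Phi'$ is zero along the orbit. We conclude that $P=P_0+P_1X+P_2X^2+P_3X^3$.

\smallskip\noindent{\bf Step 4} (the coefficients).
Expanding (\ref{eqn:C3}) at $X=0$ and at $X=\infty$ gives
\[P_0=\cA1,\quad P_1=-\sum_{\beta\in\Psi^-}\cA x^\beta,\quad P_2=-u^{-5}\sum_{\beta\in\Psi^-}\cA(y^{-11}x^{-\beta}),\quad P_3=u^{-5}\cA y^{-11}.\]
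Put $\rho'=\rho-11(1,1,0,0)=(-3,-8,2,1)$. Then $|\rho|^2=|\rho'|^2=78$, and both $|\rho+\beta|^2$ and $|\rho'-\beta|^2$ are at most $98$ for $\beta\in\Psi^-$. On the other hand, $|\mu+\rho|^2\ge102$ for every nonzero dominant $\mu$. By (\ref{eqn:norm}), $P_i=p_i(u)\cA1$. Applying (\ref{eqn:norm}) to the full expansion at $X=0$ shows that each $p_i$ is a polynomial in $u$.

Let $u\to\infty$ with $x$ and $X$ fixed and general. The coefficients of the $r_w$ stay bounded, so $P=O(u^{-8})$ by (\ref{eqn:Phi}). Now expand $\cA1$ in the $x^{\al_i^\vee}$. Its lowest term comes from the longest Weyl element and equals $\pm u^{-8}x^{-2\rho}$, because eight of the twelve positive long roots have odd height. Thus $\cA1\cdot\prod_\al(x^{2\al^\vee}-u^2)$, with the product over these twelve roots, is a polynomial in $u$ of degree at least $16$. So $\cA1$ decays no faster than $u^{-8}$, and the $p_i$ are constant.

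We compute them at $u=1$. There $x^\lambda\equiv_i\pm x^{s_i(\lambda+\rho)-\rho}$, with the plus sign exactly in the first case of (\ref{eqn:cg}). So only monomials with $|\lambda+\rho|^2=78$ contribute to the coefficient of $\cA1$. In $P_1$ these come from $\beta=-\al_3^\vee,-\al_4^\vee$, which gives $p_1=2$. In $P_2$ they come from $\beta=\al_3^\vee,\al_4^\vee$, which gives $p_2=2p_3$. Finally, $\rho'$ is the reflection of $\rho$ in the highest root. This reflection has fifteen inversions, of which five are long roots of odd height, namely of heights $1,5,7,9,11$. Hence $p_3=(-1)^{10}=1$, and $P=(1+2X+2X^2+X^3)\cA1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let $S$ contain the archimedean places, the places excluded at the start of this subsection, and those where $\phi$, $\theta$ or $f$ is ramified. Define
\[I_S(s)=\int_{N(F_S)\backslash G(F_S)}W_\phi(g)\theta_0(g)f_{3,S}(g)\,dg.\]
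By absolute convergence, (\ref{eqn:unfolded}) is the limit of $I_{S'}(s)$ over the finite sets $S'\supseteq S$. Let $v\notin S'$. Lemma \ref{lem:thetaLocal} gives $\theta_0(g_{S'}g_v)=\theta_0(g_{S'})\theta_{0,v}(g_v)$, and $g_v\mapsto W_\phi(g_{S'}g_v)$ is an unramified Whittaker function with parameter $\sigma_v$. By Theorem \ref{thm:unramified}, adding $v$ to $S'$ multiplies $I_{S'}(s)$ by $L(s,\pi_v\otimes\chi_v,\mathrm{Std})/d_v(s,\chi)$.
\end{proof}

\section{Meromorphic continuation of the standard $L$-function}

It remains to show that $I_S(s)$ is meromorphic and can be made nonzero. Both arguments are of a standard type; compare \cite{js}.

\subsection{Nonvanishing}

\begin{lemma}\label{lem:nonzero}
If $\pi$ is generic and $\re(s)$ is large, then $I(\phi,\theta,f)\ne0$ for some $K$-finite data.
\end{lemma}

\begin{proof}
In row $j$ of the table in Proposition \ref{prop:unfolding}, let $\mathcal P_j(\phi,\theta)$ be the inner integral of $\phi\vartheta_j$ over $[R_j]$ against the character of $h_j$ and the appropriate modulus character. By the estimates of Lemma \ref{lem:convergence}, these are continuous bilinear forms on smooth vectors. If the lemma is false, then varying $f$ shows that $\mathcal P_0=0$.

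The passage from row $j$ to row $j+1$ writes $\mathcal P_j$ as an absolutely convergent integral of translates of $\mathcal P_{j+1}$, with nowhere vanishing weights, over the adelic points of a variety $O_j$. These points parametrize distinct characters of the abelian group $H_j(\A)$ along which we expanded:
\[\begin{array}{c|cccccc}
j&0&1&2&3&4&5\\ \hline
O_j&R_1\backslash Q&V_a&\mathbf G_a^2-\{0\}&V_b&\mathbf G_a^2-\{0\}&U_{\al_3}\\
H_j&U^4&U_{\eps_1}U_{\frac12(1,1,1,1)}&V_a'&U_{\eps_2+\eps_4}U_{\eps_3+\eps_4}&V_b'&U_{\eps_3}
\end{array}\]
Let $H_j(\A)$ act on $\theta$ alone if $j=0,1,3,5$, and on both $\phi$ and $\theta$ if $j=2,4$. This multiplies the integrand at $o\in O_j(\A)$ by the character attached to $o$. For $j=2,4$ this is the equivariance of $\mathcal P_{j+1}$ under $R_{j+1}(\A)$. For the other $j$ it follows from Lemma \ref{lem:theta}, since $R_{j+1}$ normalizes the relevant group $D_i$ and fixes its character.

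If $\mathcal P_j=0$, the integrand therefore defines a finite measure with zero Fourier transform. By continuity it vanishes, and so $\mathcal P_{j+1}=0$. We arrive at $\mathcal P_6=0$.

Finally, $\mathcal P_6$ is the integral of $W_\phi(s_4tn)\theta_0(t)$ against a character of $t$, over $t\in T^{\al_1,\al_2,\al_3+\al_4}(\A)$ and $n\in U_{\al_4}(\A)$. Translating $\phi$ by $U_{\al_3}(\A)$ removes the integration over $n$ in the same way. Translating it by $U_{-\al_4}(\A)$ then removes the integration over $t$. Thus $W_\phi(s_4)\theta_0(1)=0$ for all $\phi$ and $\theta$. This contradicts the genericity of $\pi$ and Lemma \ref{lem:theta}.
\end{proof}

\subsection{The ramified integral}

\begin{lemma}\label{lem:ramified}
For $K$-finite data, $I_S(s)$ continues meromorphically to $\C$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the tensor product of the $S$-components of $\pi$, of $\Theta$ and of the space of sections. Let $\ell_s$ be the linear form on $\mathcal V$ given by $W_\phi(1)\theta_0(1)f_{3,S}(1)$. Intertwining operators and Jacquet integrals are meromorphic in $s$ and have locally uniform moderate growth, so the same holds for $\ell_s$. By the Iwasawa decomposition, $I_S(s)=M(\xi,s,0)$ for some $K$-finite $\xi\in\mathcal V$, where
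\[M(\xi,s,z)=\int_{T(F_S)}\ell_s(t\xi)\,\delta_B^{-1}(t)\prod_{i,v}|\al_i(t_v)|_v^{z_{i,v}}\,dt.\]
At the archimedean places we may and do integrate only over the positive real part of the torus. Since $W_\phi$ decays rapidly when a simple root is large, $M$ converges when all the $\re(z_{i,v})$ are large, locally uniformly in $s$. It also converges near $z=0$ when $\re(s)$ is large.

Let $v\in S$ be finite, and let $K'$ be a small congruence subgroup that fixes $\xi$ in each of the three factors. Then $\ell_s(t\xi)=0$ unless every $\psi_i$ is trivial on $t(N\cap K')t^{-1}$. For such $t$ we have $\ell_s(tt_i\xi)=\ell_s(t\,\mathcal U_i\xi)$. Here $t_i$ is the $i$th fundamental coweight evaluated at $\varpi^2$, and $\mathcal U_i$ is $t_i$ followed by averaging over $N\cap K'$ in each factor. The $\mathcal U_i$ act on the finite-dimensional space of fixed vectors by matrices of Laurent polynomials in $q^{-s}$. Summing geometric series, we replace the integral at $v$ by a finite sum with coefficients rational in $q^{-s}$ and the $q^{-z_{i,v}}$.

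Let $v$ be archimedean, fix $i$, let $J$ be the complement of $\{i\}$, and let $H$ be the $i$th fundamental coweight in the Lie algebra at $v$. The center of the enveloping algebra of $L_J$ is integral over that of $G$, which acts on each factor by scalars polynomial in $s$. So there is a polynomial $p(H,s)$, monic in $H$, such that $p(H,s)\xi$ is a sum of vectors obtained by applying $\mathrm{Lie}(N_J)$ to one of the factors. These vectors depend polynomially on $s$. The only simple root in $N_J$ is $\al_i$, and hence
\[\ell_s(t\,p(H,s)\xi)=\al_i(t_v)\,\ell_s(t\xi')\]
for some $K$-finite $\xi'$ polynomial in $s$. Integration by parts expresses $M(\xi,s,z)$ as a rational function of $(s,z)$ times $M(\xi',s,z')$, where $z'$ is $z$ with $z_{i,v}$ increased by a fixed positive amount.

Iterating, we see that $M$ is meromorphic in all of $(s,z)$. It is holomorphic near $z=0$ for $\re(s)$ large, so it restricts to a meromorphic function on $z=0$.
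\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuation}]
Shifting $s$, we may assume that $\chi$ is unitary. The assertion is unaffected by enlarging $S$. Choose data as in Lemma \ref{lem:nonzero}, and take $S$ large enough for Theorem \ref{thm:integral}. Then $I_S(s)$ is not identically zero, and
\[L^S(s,\pi\otimes\chi,\mathrm{Std})=d^S(s,\chi)\,\frac{I(\phi,\theta,f_s)}{I_S(s)}.\]
The right-hand side is meromorphic on $\C$ by Lemma \ref{lem:ramified}.
\end{proof}

\end{document}
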